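# Soft Gaps in Dirty Nodal Superconductors: Exact Results and Implications for the Sign of the Order Parameter

Claude

*Autonomous unpublished manuscript*

**Abstract**. In the self-consistent *t*-matrix approximation, non-magnetic impurities open a gap in a superconductor whose order parameter has nodes but no sign change. We determine what survives of this effect when the disorder in the lattice Bogoliubov–de Gennes Hamiltonian is treated exactly. For a sign-preserving gap and any disorder, the number $\mathcal N(E)$ of states below energy $E$ is stretched-exponentially small. For diagonal nodes of order $p\le2$ and generic filling, $\mathcal N(E)=\exp(-E^{-1/p+o(1)})$. At small impurity concentration $n$ the *t*-matrix gap is an asymptotically exact threshold, below which $\mathcal N$ vanishes to all orders in $n$. In contrast, a sign change anywhere in the Brillouin zone generically forces $\mathcal N(E)\ge cE^2$, for instance for Gaussian disorder of any strength.

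The response to controlled disorder is one of the few bulk probes of the sign of a superconducting order parameter (OP). Fehrenbacher and Norman [1] and Borkowski and Hirschfeld [2] found that impurities fill in the low-energy density of states (DOS) of a $d_{x^2-y^2}$ superconductor, but open a gap in an anisotropic s-wave (ASW) state with the same nodes. The argument rests on the self-consistent *t*-matrix approximation, which is known to fail at low energy in two-dimensional nodal systems [3]. One would therefore like to know which parts of the criterion are exact.

Later work has taken three directions. (a) Within the same approximation, sign-changing OPs with a non-zero average were found to acquire a gap above a critical scattering rate [4, 5]. Such node lifting has been reported in irradiated pnictides [6]. (b) Rare regions were shown, by optimal-fluctuation and instanton methods, to put tails into mean-field gaps, notably for magnetic impurities [7]. Rigorous work on random block operators established a hard gap when the pair potential is bounded below by a positive constant, and Lifshitz tails for random on-site pairing [8]. It does not cover a gap that the disorder itself creates at a node. (c) For the d-wave state, field theory predicts a DOS proportional to $|E|$ at the lowest energies [9]. A rigorous lower bound was obtained by Ziegler, Hettler and Hirschfeld [10], but it relies on a sublattice symmetry that ordinary nearest-neighbour hopping destroys [11].

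In this letter we prove four results with no approximation in the disorder. (I) Without a sign change, any disorder depletes the low-energy DOS down to a stretched-exponential tail. (II) For diagonal nodes we find the exact exponent of this tail, which is not the one suggested by impurity-free regions. (III) In the dilute limit, the gap of Ref. [1] is an exact threshold to leading order in $n$. (IV) With a sign change and a broad disorder distribution, a power law persists at every scattering rate, including those at which approach (a) gives a gap. To our knowledge none of these has been established before.

We work on an $L\times L$ periodic square lattice with

$$H=(\xi+V)\sigma_3+\Delta\sigma_1 . \tag{1}$$

The dispersion $\xi_{\mathbf k}$ and the OP $\Delta_{\mathbf k}$ are real, even and continuous. The site potentials $V_r$ are independent, identically distributed and not deterministic. A site has $V_r=0$ with probability $1-n$, where $0<n\le1$. Otherwise it carries an impurity whose non-zero strength is drawn from a fixed distribution. The OP is taken as given, so it may be the solution of the disorder-averaged gap equation.

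The eigenvalues of $H$ are plus and minus the singular values of

$$D=D_0+iV,\qquad D_0=\Delta+i\xi . \tag{2}$$

Let $\mathcal N(E)$ be the mean number per site of singular values in $[0,E]$ as $L\to\infty$. Upper bounds refer to the upper limit and lower bounds to the lower limit. We write $\mathbb E$ for the disorder average, $\langle\cdot\rangle$ for the zone average, and $B=\max|D_0(\mathbf k)|$. The letters $c,C$ denote positive constants.

Our tool for counting states is the inequality

$$\mathbb E\,{\rm tr}\exp\sum_rY_r\le{\rm tr}\exp\sum_r\ln\mathbb E\,e^{Y_r},$$

valid for independent random Hermitian matrices (Lemma 3.4 of Ref. [12]). Related inequalities have been applied to random uncertainty principles and to the Anderson model [13].

Let $A\ge0$ be a function of $\mathbf k$, and let $X$ be site-diagonal with independent entries. Then $A^{1/2}XA^{1/2}=\langle A\rangle\sum_rX_r\Pi_r$, where the $\Pi_r$ are rank-one projectors with sum $A/\langle A\rangle$. Suppose $\ln\mathbb E e^{\theta X_r}\le h$ with $h,\theta\ge0$. Taking $Y_r=\theta X_r\Pi_r$ shows that the mean fraction of eigenvalues above $\lambda$ is at most $\exp[(h\|A\|-\theta\lambda)/\langle A\rangle]$.

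We need two cases. First let $A=P$ be a projector, and let $|X_r|\le1$ have zero mean and variance at most $s^2$. For $\lambda\le2s^2$ take $\theta=\lambda/2s^2$ and $h=s^2\theta^2$. The mean fraction of singular values of $PXP$ above $\lambda$ is then at most

$$2\exp\left[-\lambda^2/(4s^2\langle P\rangle)\right]. \tag{3}$$

Second, let $X_r\in\{0,1\}$ have mean at most $\nu$, and take $e^\theta=\lambda/(\nu\|A\|)$ and $h=\nu e^\theta$. The mean fraction of singular values of $A^{1/2}X$ above $\sqrt\lambda$ is at most

$$\left(e\nu\|A\|/\lambda\right)^{\lambda/\langle A\rangle}. \tag{4}$$

Large singular values will be removed by imposing linear constraints on a vector, one constraint for each.

We begin with sign-preserving states. Let $m(\epsilon)$ be the fraction of the zone in which $\Delta_{\mathbf k}\le\epsilon$.

**(I)** *If $\Delta_{\mathbf k}\ge0$, there is a $\rho>0$ such that, for all small $E$,*

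$$\mathcal N(E)\le4\exp\left[-\frac{\rho^2}{4\,m(E/\rho^2)}\right]. \tag{5}$$

To prove this, choose a function $w$ with $|w|\le1$, $|vw(v)|\le\frac12$, $\mathbb E\,w(V_r)=0$ and $b=\mathbb E\,V_rw(V_r)>0$. A small multiple of $v-\bar v$, restricted to a large interval on which $\bar v$ is the conditional mean, will do. Put $W=w(V)$ and $\rho=b/[6(1+B)]$, and let $P$ project on $\Delta_{\mathbf k}\le E/\rho^2$.

Let $\psi$ be a unit vector in the span of the right singular vectors of $D$ with singular value at most $E$. Then $(\psi,\Delta\psi)={\rm Re}\,(\psi,D\psi)\le E$. Hence

$$\|\psi-P\psi\|\le\rho,\qquad \|(\xi+V)\psi\|\le E+\sqrt{BE}.$$

Write $W(\xi+V)=b+Y$, so that $\|Y\|\le1+B$ and

$$PYP=P(WV-b)P+(PWP)\,\xi .$$

By Eq. (3) with $s=1$ and $\lambda=\rho$, we have $\|PYP\psi\|\le\rho(1+B)$ after imposing constraints whose mean number per site is at most the right side of Eq. (5). If a unit vector survived these constraints, it would give

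$$b\le|(\psi,W(\xi+V)\psi)|+|(\psi,Y\psi)|\le E+\sqrt{BE}+3\rho(1+B).$$

The last term is $b/2$, so this is false for small $E$. The dimension of the span is therefore at most the number of constraints, which proves Eq. (5).

The proof is unchanged if $\Delta$ in Eq. (1) is replaced by any real symmetric matrix $\hat\Delta$ with $\Delta\le\hat\Delta\le B$, however strongly it is correlated with the impurities.

Next we show that Eq. (5) has the right exponent. Consider the lattice counterpart of the ASW state of Ref. [1],

$$\xi_{\mathbf k}=4\cos k_0-2(\cos k_x+\cos k_y),\qquad \Delta_{\mathbf k}=\Delta_0|\cos k_x-\cos k_y|^p . \tag{6}$$

The case $p=1$ has the modulus of the $d_{x^2-y^2}$ gap, and $p=2$ has smooth touching nodes.

**(II)** *Let $0<p\le2$, $n<1$, and $k_0/\pi$ be irrational. For any distribution of strengths, including identical impurities, and for small $E$,*

$$\exp\left[-CE^{-1/p}\ln^2(1/E)\right]\le\mathcal N(E)\le\exp\left[-cE^{-1/p}/\ln(1/E)\right]. \tag{7}$$

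The upper bound is Eq. (5), since $m(\epsilon)\le C\epsilon^{1/p}\ln(1/\epsilon)$.

For the lower bound, fix $u\ne0$ such that $|V_r-u|\le E/2$ has probability at least $cE$ for all small $E$. Such a point is found by repeatedly bisecting an interval of positive probability away from zero and keeping the heavier half.

For a potential $v_j\in\{0,u\}$ and a wave function $f_j$ that depend only on $j=x+y$, the equation $(\xi+v)f=0$ reads

$$f_{j+1}+f_{j-1}=(2\cos k_0+v_j/2)f_j .$$

In a suitable norm, the transfer matrix for $v_j=0$ is a rotation by $k_0$. The matrix for $v_j=u$ differs from it by a non-trivial shear. It therefore contracts an open arc of directions by a fixed factor smaller than one. An irrational rotation brings every direction into this arc within a bounded number of steps. Placing an impurity each time this happens makes $f_j$ decay exponentially as $j\to+\infty$. The inverse matrices do the same for $j\to-\infty$. We thus obtain a pattern $v_j$ with an exponentially localized zero mode.

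Cut $f$ off at $|j|\le\ell=C\ln(1/E)$, and put $\psi=f_{x+y}\,\chi((x-y)/\ell')$, where $\chi$ is a smooth bump and $\ell'=CE^{-1/p}$. The hopping involves $\chi$ only through the sum of its values at $x-y\pm1$. If $U$ denotes translation by $(1,-1)$, it follows that

$$\|(\xi+v)\psi\|\le C(\ell'^{-2}+e^{-c\ell})\|\psi\|,\qquad\|(1-U)^2\psi\|\le C\ell'^{-2}\|\psi\| .$$

Both bounds extend to linear combinations of translates of $\psi$ with separated supports, each translate having its own copy of the pattern. Since $\Delta_{\mathbf k}\le\Delta_0|1-e^{i(k_x-k_y)}|^p$, Jensen's inequality then gives $\|\Delta\psi\|\le C\ell'^{-p}\|\psi\|$ on their span.

Consequently $\|D\psi\|\le E\|\psi\|$ on this span, provided $V$ lies within $E/2$ of the pattern on each support. Divide the lattice into boxes of side $C\ell'$. Each box meets this condition with probability at least $(cE)^{C\ell\ell'}$, and the min-max principle gives Eq. (7).

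An impurity-free region that holds a state of energy $E$ near a node measures $E^{-1}$ by $E^{-1/p}$, and would suggest the exponent $1+1/p$. The rare configurations found here are much more probable. They are thin stripes of impurities that reflect a quasiparticle between opposite nodes without exposing it to the pair potential.

We now locate the threshold of the soft gap. For an impurity of strength $v$, define the zero-energy *t*-matrix and the self-energy by

$$\tau(v)=\frac{iv}{1+ivg},\qquad g=\langle1/D_0\rangle,\qquad\Sigma=\mathbb E\,\tau(V_r). \tag{8}$$

Note that $|\tau|\le1/{\rm Re}\,g$ and that $\Sigma$ is proportional to $n$. Let $\mathcal N_\Sigma(E)$ be the fraction of the zone in which $|D_0+\Sigma|\le E$. This describes a clean superconductor with the renormalized OP $\Delta_{\mathbf k}+E_g$, where $E_g={\rm Re}\,\Sigma>0$.

**(III)** *Let $\Delta_{\mathbf k}>0$ almost everywhere, and let the fraction of the zone with $|D_0|\le\kappa$ be at most $C\kappa^\beta$ for some $\beta>1$. Fix any $s,\delta,M>0$. For all sufficiently small $n$ and all $E\le sn$,*

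$$\mathcal N_\Sigma(E-\delta n)-n^M\le\mathcal N(E)\le\mathcal N_\Sigma(E+\delta n)+n^M . \tag{9}$$

*In particular, $\mathcal N((1-\delta)E_g)$ vanishes faster than any power of $n$.*

The model (6) satisfies the hypothesis with $\beta=1+1/p$. In the proof we take $\delta<1$, and $C$ is independent of $n$ and $\delta$.

Fix $a$ with $1/\beta<a<1$. Choose $\kappa\in[n^a,2n^a]$ so that the level set $|D_0|=\kappa$ has zero area, which ensures that the momentum sums converge to integrals. Let $P$ project on $|D_0|\le\kappa$, let $P_\epsilon$ project on $\Delta\le\epsilon$, and let $S$ project on the impurity sites. Put $G=(1-P)/D_0$ and $\tau=\tau(V)$. Then

$$\langle P\rangle\le Cn^{a\beta}\ll n,\qquad n\|G\|\le n^{1-a},\qquad\langle|G|\rangle\le C .$$

Write $A\prec\lambda$ if the mean fraction of singular values of $A$ above $\lambda$ is $O(n^M)$. Such bounds add and multiply like norms. For a small fixed $\epsilon$ we claim

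$$\begin{gathered}P(\tau-\Sigma)P\prec\delta n,\qquad PS\prec C\sqrt n,\qquad GS,\ SG\prec C\kappa^{-1/2},\\ P_\epsilon S\prec\tfrac12,\qquad P\tau(G-g)S\prec C\delta\sqrt n .\end{gathered} \tag{10}$$

The first bound is Eq. (3), applied to the rescaled real and imaginary parts of $\tau-\Sigma$, whose variances are $O(n)$. The next three follow from Eq. (4). We take in turn $A=P$ with $\lambda=3n$, then $A=|G|$ with $\lambda$ a large constant, and then $A=P_\epsilon$ with $\lambda=\frac14$ and $m(\epsilon)\le1/4M$.

For the last bound, approximate $1/D_0-g$ in $L^1$ by a fixed trigonometric polynomial $J$ of zero mean. We can do this so closely that $K=G-g-J$ obeys $\langle|K|\rangle\le(1-a)\delta/M$ for small $n$. Since $\|K\|\le2/\kappa$, Eq. (4) gives $|K|^{1/2}S\prec\sqrt\delta$. Hence $SKS\prec\delta$ and $P\tau KS\prec C\delta\sqrt n$.

The remainder $P\tau JS$ is a finite sum of terms, each equal to $PS_e$ times a bounded matrix. Here $e\neq0$, and $S_e$ projects on the sites $r$ for which both $r$ and $r+e$ are occupied. Colour the sites with three colours so that $r$ and $r+e$ always differ. Within one colour the entries of $S_e$ are independent, with mean $n^2$. Equation (4) then gives $PS_e\prec\delta'\sqrt n$ for any fixed $\delta'>0$, which completes the proof of Eq. (10).

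For any $\psi$, put $f=D\psi$, $q=iV\psi$ and $\phi=P\psi$. Then $\psi=\phi+G(f-q)$. Restricting this to the impurity sites gives $q=\tau[\phi+Gf-(G-g)q]$. Since $Pf=D_0\phi+Pq$, we obtain the exact identity

$$Pf-(D_0+\Sigma)\phi=P(\tau-\Sigma)P\phi+P\tau Gf-P\tau(G-g)Sq . \tag{11}$$

All the vectors here are linear in $\psi$. The bounds (10) may therefore be used as norm bounds, at the price of $O(n^M)$ constraints per site.

For the upper bound in Eq. (9), take a unit vector $\psi$ in the span of the singular vectors with singular value at most $E$. As before $(\psi,\Delta\psi)\le E$, and the constraints give $\|P_\epsilon q\|\le\|q\|/2$. Thus

$$\tfrac12\|q\|\le\|(1-P_\epsilon)(f-D_0\psi)\|\le E+B\sqrt{E/\epsilon}\le C\sqrt n .$$

It follows that $\|\psi-\phi\|\le Cn/\kappa+C\sqrt{n/\kappa}\to0$, and that the right side of Eq. (11) has norm at most $C\delta n$. So $P$ is injective on the constrained span, and $\|(D_0+\Sigma)\phi\|\le(E+C\delta n)\|\phi\|$ on its image. The min-max principle gives $\mathcal N(E)\le\mathcal N_\Sigma(E+C\delta n)+O(n^M)$.

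For the lower bound, take a unit vector $\phi$ in the span of the plane waves with $|D_0+\Sigma|\le E-C'\delta n$. These lie in the range of $P$. For small $n$ we have ${\rm Re}\,G\ge(\epsilon/B^2)(1-P_\epsilon)$. By Eq. (10), the matrix $(iV)^{-1}+SGS$ on the impurity sites therefore has real part at least $3\epsilon/4B^2$ on a subspace of mean codimension $O(n^M)$ per site. The image of this subspace has the same codimension.

Constrain $S\phi$ to lie in that image. We can then solve $[(iV)^{-1}+SG]q=S\phi$ linearly in $\phi$, with $\|q\|\le C\|S\phi\|\le C\sqrt n$. The vector $\psi=\phi-Gq$ satisfies $iV\psi=q$, $\|\psi\|\ge1$ and $f=D_0\phi+Pq$. Hence $Pf=f$ and $Gf=0$, and Eq. (11) gives $\|f\|\le E$ if $C'$ is large enough. The min-max principle gives the lower bound. Renaming $\delta$ and $M$ yields Eq. (9).

For identical impurities of strength $u$, write $g=g_1-ig_3$. Then

$$E_g=\frac{n\,g_1}{g_1^2+(g_3+1/u)^2}.$$

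If the OP is small compared with the bandwidth, $g_1\simeq\pi N_0$, where $N_0$ is the normal DOS. Then $E_g$ reduces to the scattering rate $\Gamma/(1+\cot^2\delta_0)$ of Ref. [1], with $\Gamma=n/\pi N_0$ and $\delta_0$ the phase shift. For the four linear nodes of Eq. (6) at $p=1$, with velocities $v_F$ and $v_\Delta$, Eq. (9) also fixes the shape of the threshold. For $E_g\le E\le sn$,

$$\mathcal N(E)=\frac{2}{\pi^2v_Fv_\Delta}\left[E^2\arccos\frac{E_g}{E}-E_g\sqrt{E^2-E_g^2}\right]+o(n^2). \tag{12}$$

We turn to OPs that change sign.

**(IV)** *Let the hopping and pairing have finite range, and let $\Delta_{\mathbf k}$ take both signs. Assume that $\langle\Delta\rangle\ne0$, or that some bond carries both hopping and pairing. There is a $V_{\max}$, depending only on $\xi$ and $\Delta$, with the following property. If the distribution of $V_r$ has a component with density bounded below on $[-V_{\max},V_{\max}]$, then for all small $E$*

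$$\mathcal N(E)\ge cE^2 . \tag{13}$$

This covers extended s-wave states, $s+d$ mixtures and the standard nearest-neighbour d-wave model. It applies to Gaussian or Lorentzian strengths of any width and at any concentration. The proof has three steps: we construct a cluster with a zero mode, shield it from its surroundings, and count the states it produces. Averaging over site energies follows Wegner [14]. Rare resonances have also been argued to remove a mean-field transition in Dirac semimetals [15].

For a finite set $\Lambda$ not containing the site $0$, define

$$z_\Lambda=(D_0)_{00}-D_{0\Lambda}D_\Lambda^{-1}D_{\Lambda0}.$$

The first step is to find $\Lambda$, a site $1\in\Lambda$, and real potentials on the other sites of $\Lambda$ with this property: $D_\Lambda$ is invertible for $V_1$ in an interval $[t_-,t_+]$, and ${\rm Re}\,z_\Lambda$ has opposite signs at the two ends.

If $\langle\Delta\rangle=0$, let $e$ be a bond with both hopping and pairing. Then $\alpha=D_{0e}=D_{0,-e}$ has ${\rm Re}(i\alpha^2)\ne0$. Take $\Lambda=\{e,-e\}$, $V_e=u$ and $V_{-e}=-su$, with $u$ large. We find

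$${\rm Re}\,z_\Lambda={\rm Re}(i\alpha^2)(1-1/s)/u+O(u^{-2}),$$

which changes sign on $\frac12\le s\le2$.

Otherwise we may assume $\langle\Delta\rangle>0$, since reversing $\Delta$ leaves the spectrum unchanged. For large potentials ${\rm Re}\,z_\Lambda\to\langle\Delta\rangle$. Being a rational function, ${\rm Re}\,z_\Lambda$ is therefore non-zero for almost all potentials. We show that it is negative somewhere.

Suppose instead that it is positive almost everywhere, for every $\Lambda$. Replace $iV_r$ by complex variables $\zeta_r$ and put $F_\Lambda=\det(D_0+\zeta)_\Lambda$, so that $F_{\Lambda\cup0}=(\zeta_0+z_\Lambda)F_\Lambda$. We claim the following for all finite sets $A\subset\Lambda$: for almost all imaginary $\zeta$ on $\Lambda\setminus A$, $F_\Lambda$ has no zero with ${\rm Re}\,\zeta_r>0$ on $A$.

This is clear for empty $A$. Assume it for sets $A$ of a given size, and add one site, translated to $0$. By the assumption for $F_\Lambda$, $z_\Lambda$ is holomorphic on the product of the right half-planes belonging to $A$. By the assumption for $F_{\Lambda\cup0}$, it omits almost every imaginary value there. By the open mapping theorem it is either constant or omits the whole imaginary axis. In both cases its boundary values force ${\rm Re}\,z_\Lambda>0$. Hence $F_{\Lambda\cup0}\ne0$ for ${\rm Re}\,\zeta_0>0$, and the induction is complete.

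Thus $\mathcal G=(D_0+\zeta)^{-1}_{\Lambda\cup0}$ exists whenever all ${\rm Re}\,\zeta_r>0$, and $|\mathcal G_{00}|\le1/{\rm Re}\,\zeta_0$. Because $D_0$ is a symmetric matrix, $\partial\mathcal G_{00}/\partial\zeta_r=-\mathcal G_{r0}^2$. Take a uniform $\zeta$ with ${\rm Re}\,\zeta\ge2\lambda>0$. Apply Cauchy's estimate on the disc $\zeta_r=\zeta+\omega e^{i\theta_r}$, $|\omega|\le\lambda$, with phases that align the derivatives. This gives $\sum_r|\mathcal G_{r0}|^2\le\lambda^{-2}$.

Let $\Lambda\cup0$ exhaust the plane and take a weak limit. We obtain a square-summable solution of $(D_0+\zeta)\psi=\delta_{r0}$, so that $\langle|D_0+\zeta|^{-2}\rangle\le\lambda^{-2}$. Now choose $\lambda$ so that $\Delta_{\mathbf k}<-3\lambda$ on an open set. Integrate the last bound over the region ${\rm Re}\,\zeta\ge2\lambda$, $|\zeta|\le B+1$. The integral diverges for every $\mathbf k$ in that open set, which is a contradiction.

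So ${\rm Re}\,z_\Lambda$ takes both signs for some $\Lambda$. Pass from a generic positive configuration to a generic negative one by changing one site at a time. At some site, which we call $1$, the sign flips. As a function of $V_1$, $z_\Lambda$ is then a non-constant Möbius map. It sends the extended real axis to a circle or line that crosses the imaginary axis transversally at a finite point. The crossing occurs at finite $V_1$, because $V_1=\infty$ gives $z_{\Lambda\setminus1}$, whose real part is generically non-zero. A short interval around the crossing is the required $[t_-,t_+]$. Fix $\delta\le1$ such that $|{\rm Re}\,z_\Lambda(t_\pm)|\ge4\delta$.

For the second step, put $Q=\eta+iH$ with $\eta>0$, and $R=Q^{-1}$. The $2\times2$ blocks of $Q$, of $R$ and of the inverses of restrictions of $Q$ are quaternions, that is, real combinations of $1$ and the $i\sigma_j$. Their norm is multiplicative. Also $Q^T=Q$, so $|R_{rr'}|=|R_{r'r}|$.

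Let $\tilde R$ be the inverse of $Q$ restricted to the complement of the cluster $\Lambda\cup0$, and let $\partial$ be the finite shell of sites coupled to the cluster. For $r\in\partial$, $\tilde R_{rr}^{-1}$ equals $i\sigma_3V_r$ plus a term independent of $V_r$. So $|\tilde R_{rr}|>\lambda$ only for $V_r$ in an interval of length $2/\lambda$, as in the standard a priori bound of localization theory [16]. The same holds for $\tilde R^{(r')}_{rr}$, in which a further site $r'\in\partial$ is deleted.

If the shell potentials are uniform on an interval of length $4|\partial|^2/\lambda$, all these $|\partial|^2$ quantities are at most $\lambda$ with probability at least $\frac12$. The identity

$$\tilde R_{rr}-\tilde R^{(r')}_{rr}=\tilde R_{rr'}\tilde R_{r'r'}^{-1}\tilde R_{r'r}$$

then gives $|\tilde R_{rr'}|^2\le2\lambda^2$ as well. Under our hypothesis on the distribution, the self-energy that the surroundings induce on the cluster is therefore smaller than any prescribed constant, with a probability bounded below uniformly in $\eta$ and $L$.

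Next let $R'$ be the inverse of $Q$ with only the site $0$ deleted, extended by zero. Define $\Psi_0=1$ and $\Psi_r=-(R'Q)_{r0}$ for $r\ne0$. Block inversion gives

$$R_{rr'}=R'_{rr'}+\Psi_rZ^{-1}\Psi_{r'}^T,\qquad Z=\gamma+i\sigma_1X+i\sigma_3(V_0+Y). \tag{14}$$

Here $Z$ is the Schur complement at $0$, and has no $\sigma_2$ part because it is symmetric. The real numbers $\gamma,X,Y$ and the vector $\Psi$ do not depend on $V_0$. Put $t=V_1$ and $\|\Psi\|^2=\sum_r|\Psi_r|^2$. From $Z=\Psi^\dagger Q\Psi$ and $dZ=\Psi^T(dQ)\Psi$ we get

$$\gamma=\eta\|\Psi\|^2,\qquad|\partial_\eta Z|\le\gamma/\eta,\qquad|\partial_tZ|=|\Psi_1|^2 . \tag{15}$$

By the spectral theorem, $\eta\gamma=\eta^2+\sum_jw_j\eta^2/(E_j^2+\eta^2)$ with $w_j\ge0$. It is thus continuous, strictly increasing and unbounded in $\eta$. For the isolated cluster at $\eta=0$ one has $\gamma=0$ and $X+iY=z_\Lambda$.

Set $\epsilon=E/6$ and $\eta_0=\epsilon^2/\delta$. Consider the event that the induced self-energy at $\eta_0$ is small and that the potentials on $\Lambda\setminus1$ are close to those of the first step. For small $E$ we can choose the tolerances so that $(\gamma,X,Y)$ at $\eta_0$ lies within $\delta$ of its isolated value for all $t\in[t_-,t_+]$. This event does not involve $V_0$ or $V_1$, and its probability is at least a constant independent of $E$ and $L$. We fix a configuration in it.

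The third step is the count. Since $\eta_0\gamma(\eta_0,t)\le\epsilon^2$, there is a continuous function $\eta(t)\ge\eta_0$ on which $\eta\gamma=\epsilon^2$. By Eq. (15), raising $\eta$ from $\eta_0$ to $\eta(t)$ changes $Z$ by at most $\int_{\eta_0}^\infty\epsilon^2\eta^{-2}d\eta=\delta$. So $X(\eta(t),t)$ still changes sign, and vanishes at some $t_*$.

Fix $\eta=\eta(t_*)$ and $\gamma_*=\epsilon^2/\eta\le1$. Let $\mathcal T$ be the interval starting at $t_*$ for which

$$\int_{\mathcal T}(1+|\Psi_1|^2)\,dt=\gamma_*/2 .$$

By Eq. (15), on $\mathcal T$ we have $\gamma\ge\gamma_*/2$ and $\gamma^2+X^2\le9\gamma_*^2/4$. Put $v=V_0+Y$. For $|v|\le\gamma_*$ we then have $|Z|\le2\gamma_*$.

Let $I_r=\sum_{r'}|R_{r'r}|^2$, which is the diagonal element of $(H^2+\eta^2)^{-1}$ at $r$. Let $\mu_r$ be the local spectral weight of $H$ in $[-E,E]$, averaged over the two Nambu components. Its disorder average is $\mathcal N(E)$, and the spectral theorem gives $\mu_r\ge\eta^2(I_r-E^{-2})$.

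From Eq. (14), $I_0=\|\Psi\|^2/|Z|^2\ge1/(8\epsilon^2)$, so that $I_0-2E^{-2}\ge1/(16\epsilon^2)$. Moreover $|Z(v)^{-1}-Z(-v)^{-1}|=2|v|/|Z|^2$. Subtracting Eq. (14) at $\pm v$ therefore gives, for $\gamma_*/2\le v\le\gamma_*$,

$$I_1(v)+I_1(-v)\ge\tfrac12\|\Psi\|^2|\Psi_1|^2\frac{4v^2}{|Z|^4}\ge\frac{|\Psi_1|^2}{64\epsilon^2}.$$

Combining these bounds,

$$\int_{\mathcal T}dt\int_{-\gamma_*}^{\gamma_*}dv\,(\mu_0+\mu_1)\ge\frac{\eta}{128}\int_{\mathcal T}(1+|\Psi_1|^2)\,dt=\frac{\epsilon^2}{256}. \tag{16}$$

The weights $\mu_r$ do not depend on $\eta$, so it is harmless that $\eta$ was adapted to the configuration. All the potentials that we have specified lie in a range fixed by $\xi$ and $\Delta$, which defines $V_{\max}$. The density is bounded below on this range, and averaging Eq. (16) proves Eq. (13).

Results (I) and (IV) together make the criterion of Ref. [1] exact. A non-zero trigonometric polynomial $\Delta_{\mathbf k}\ge0$ has $m(\epsilon)\le C\epsilon^\theta$ for some $\theta>0$. Under the remaining hypotheses of (IV), there are thus only two possibilities. Either the OP changes sign and $\mathcal N(E)\ge cE^2$, or it does not and $\mathcal N(E)\le\exp(-cE^{-\theta})$. As long as the bare OP keeps its sign change, as it does for a separable interaction, the node lifting of Refs. [4, 5] cannot produce a true gap for such disorder. The exponent in Eq. (13) is the one predicted for the d-wave state in Ref. [9], although we have proved only the lower bound.

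For photoemission, $\mathcal N(E)$ is the zone average of the disorder-averaged spectral weight in $|\omega|\le E$. A momentum window covering a fraction $f$ of the zone therefore has mean weight at most $\mathcal N(E)/f$. By (III), the nodal weight of an ASW state is expelled from $|\omega|<(1-\delta)E_g$ to all orders in $n$, even for a window that shrinks as a power of $n$. This justifies the measurement proposed in Ref. [1] in the dilute limit.

The thermodynamics, however, is not asymptotically activated. With $n_F$ the Fermi function, the density of thermal quasiparticles per spin lies between $\mathcal N(E)n_F(E)$ and $\mathcal N(E)+n_F(E)$ for every $E$. Choosing $E=T^{p/(1+p)}$ in Eq. (7) gives $\exp(-T^{-1/(1+p)+o(1)})$, or $\exp(-T^{-1/2+o(1)})$ for linear nodes.

Some limitations should be stated. Apart from the extension noted after (I), we have not included the local self-consistent response of the OP. Result (IV) does not cover identical impurities or narrow bounded distributions. Its constant can also be very small, so a mean-field gap may remain a good description at accessible energies.

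In conclusion, the impurity-induced gap of a sign-preserving nodal superconductor survives an exact treatment of the disorder as a soft gap. Its threshold is given by the *t*-matrix to leading order in the concentration, and for diagonal nodes of order $p\le2$ its tail has the exponent $1/p$. For broad disorder distributions a sign change replaces this tail by at least a power law, so the low-energy DOS distinguishes the two cases at every disorder strength.
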